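\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\pl}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\AAA}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{opr}{Definition}
\newtheorem{zam}{Remark}

\title{Bodies with mirror surface invisible from\\ finitely many points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider bodies with mirror surface in $\R^d$, $d\ge2$, with light rays modelled by billiard trajectories. For every finite collection of points and directions we construct a body invisible from all of them. Its boundary consists of finitely many smooth pieces, and it is connected if $d\ge3$. This proves a conjecture of Plakhov in a stronger form. With countably many mirrors, any convex body can be hidden from countably many points outside a neighbourhood of it and in countably many directions.
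\end{abstract}

\section{Introduction}

A body with mirror surface is invisible from a point if almost every light ray issuing from that point, after all its reflections, continues along the line on which it started. Replacing the point source with a parallel flow gives invisibility in a direction. One would like to know from how many points and in how many directions a single body can be invisible, and how complicated such a body has to be.

Aleksenko and Plakhov \cite{AP} found bodies invisible in one direction. Plakhov and Roshchina found piecewise smooth bodies invisible from one point \cite{PRone} and, in $\R^3$, in two orthogonal directions \cite{PRinv}. Further progress required infinitely many components. Such bodies can be invisible in two directions in the plane or three orthogonal directions in space \cite{PRfractal}, and from two points in any dimension \cite{PRtwo}. Plakhov \cite{P} then hid a disc, again using infinitely many components, from any finite set of plane directions whose mutual angles are commensurable with $\pi$. Approximate invisibility was studied by Burdzy and Kulczycki \cite{BK}.

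On the negative side, no body is invisible in all directions \cite{PRinv}, and a piecewise smooth plane body has at most finitely many directions of invisibility \cite{PRimp}. Whether such a plane body can have even two was left open in \cite{PRimp}.

Two conjectures are stated in \cite{P}. The first says that for any finite set of points and directions some finite or countable union of domains is invisible from all of them. It is also suggested there that the theorem on the disc should hold for arbitrary directions, arbitrary convex bodies and all dimensions. The second conjecture, a relative of Ivrii's conjecture on periodic orbits, says that invisible trajectories always have measure zero; we do not address it.

Our main result proves the first conjecture and the suggested extension, and does so with finitely many mirrors. We call points and directions \emph{observers}, and regard a direction as a point at infinity.

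\begin{theorem}\label{t1}
For every finite set $\AAA$ of observers in $\R^d$, $d\ge2$, there is a compact body $B$, bounded by finitely many smooth pieces, that is invisible from all of them. If $d\ge3$, its interior is connected.

Moreover, let $K$ be a convex body that contains no observer and meets no line through two observers, and let $V$ be a neighbourhood of $K$. Then one can have $K\subset B\subset V$.
\end{theorem}

A small ball in general position satisfies the condition on $K$. If all observers are directions, every $K$ does. If infinitely many components are allowed, as in \cite{PRtwo}, neither the condition on lines nor the finiteness of $\AAA$ is needed.

\begin{theorem}\label{t2}
Let $V\subset\R^d$, $d\ge2$, be a bounded open convex set, $K\subset V$ a convex body, and $\AAA$ a countable set of observers, none of which lies in $V$. Then there is a body $B\subset V$, consisting of $K$ and countably many smooth discs, that is invisible from every observer in $\AAA$.
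\end{theorem}

The plan of compressing the light, leading it around the obstacle and expanding it again comes from \cite{P}, as does the idea of repeated correction used for Theorem \ref{t2}. The confocal telescope and the three-mirror image inverter of Section \ref{s:thin} are classical optical devices. The new ingredient in Theorem \ref{t1} is a surface that swallows \emph{all} the light of all the observers. The remaining mirrors are hidden under it, so they need no correction.

Theorem \ref{t1} is proved in Section \ref{s:finite} and Theorem \ref{t2} in Section \ref{s:countable}.

\section{Invisibility from finitely many points}\label{s:finite}

We first fix the terminology, which follows \cite{PRtwo}.

\begin{opr}
A \emph{body} is a set with finitely or countably many components, each a bounded domain with piecewise smooth boundary or a bounded piece of a smooth hypersurface.
\end{opr}

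The body in Theorem \ref{t1} will be the closure of a bounded open semialgebraic set. Such a set has finitely many components, and its boundary is a finite union of analytic submanifolds \cite{BCR}.

\begin{opr}
The \emph{rays} of a point $A$ are the half-lines issuing from $A$. The rays of a direction $v$ are the lines oriented by $v$. A ray is \emph{restored} if the particle starting along it, after finitely many reflections at smooth points, moves freely along the same line in the same direction. A body not containing an observer $A$ is \emph{invisible from} $A$ if almost all rays of $A$ are restored.
\end{opr}

Trajectories are reversible, so $v$ and $-v$ count as one observer. We write $\omega_A(x)$ for the unit vector of the ray of $A$ through $x$.

We shall send light along each ray twice: \emph{forward}, from the observer, and \emph{backward}, from the far end. Both particles will be captured, and then their paths will be joined.

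\subsection{Thin beams}\label{s:thin}

For a point $A$, fix a unit vector $p$, the \emph{pole}, and \emph{label} the ray of direction $\omega\ne p$ by its stereographic image
\[
\frac{\omega-\ip\omega p\,p}{1-\ip\omega p}\in p^\perp\cong\R^{d-1}.
\]
For a direction $v$, label each ray by its intersection with $v^\perp$, and take as the pole any unit vector orthogonal to $v$.

A \emph{beam} is a set of rays of one observer $A$, moved by an isometry $g$ of $\R^d$ and traversed all forward or all backward. The rays keep their labels. The \emph{centre} of the beam is $gA$, and its pole is the image of $p$ under the linear part of $g$. A flat mirror takes beams to beams.

A \emph{thin beam} is a parallel flow depending on a small parameter $t>0$, in which the ray with label $\xi$ moves with velocity $w$ along the line through $x+tJ(\xi)$. Here $\xi$ ranges over a bounded set, $J:\R^{d-1}\to w^\perp$ is an affine isometry, and $x,w,J$ do not depend on $t$. The line $x+\R w$ is the \emph{axis}.

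\begin{lem}\label{l:tel}
For every $\beta\in(0,1)$ there is $\delta>0$ with the following property. Let $Z$ be a ball with centre $z$ and radius $\rho$. Consider a beam with pole $q$ whose rays pass within $\delta\rho$ of $z$, whose velocities $w$ satisfy $|\ip wq|\le\beta$, and whose centre is at distance at least $\rho/\delta$ from $z$. Then, for small $t$, three semialgebraic mirrors in $Z$ turn it into a thin beam, which leaves $Z$ away from the incoming one.
\end{lem}

\begin{proof}
Suppose the centre $A'$ is a finite point. Choose $c>0$ so that the paraboloid $|x-A'|-\ip{x-A'}q=c$ contains $z$. The half-line $A'+\R_+\omega$ meets it at $A'+c\,\omega/(1-\ip\omega q)$, where the normal is parallel to $\omega-q$. So the velocity $\pm\omega$ is reflected into $q'=\pm q$. The reflected flow is parallel, and the position of a ray in its cross-section is $c$ times the label, up to an isometry. If the centre is at infinity, a flat mirror through $z$ has the same effect with $c=1$.

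Let $w$ be one of the incoming velocities, and $e$ the unit vector along its component orthogonal to $q'$. Put $z'=z+\rho q'/3$ and $f=z'+\rho e/3$. The second mirror is a piece, near $z'$, of the paraboloid $|x-f|+\ip{x-f}{q'}=\rho/3$. It sends the flow towards $f$. The third mirror is the image of the second under the homothety with centre $f$ and ratio $t/c$. A ray meets these two mirrors at points with parallel tangent planes, so it regains the velocity $q'$, and the cross-section is multiplied by $t/c$. This is a thin beam with axis $f+\R q'$.

All the light stays within $O(\delta\rho)$ of the simple polygonal line that comes to $z$ along $w$, visits $z'$ and $f$, and leaves along $q'$. The mirrors are nearly flat and have size $O(\delta\rho)$. The constants here, and the distances in units of $\rho$ from each vertex to the non-adjacent sides, are controlled by $\beta$ alone. So for small $\delta$ there are no other reflections.
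\end{proof}

We call this system a \emph{telescope}.

\begin{lem}\label{l:route}
Let finitely many thin beams enter a connected open set $U$ along disjoint segments of their axes. For small $t$, finitely many flat mirrors of size $O(t)$ in $U$ can do the following, with all the light staying in $U$.

{\rm(a)} Split each beam into thin beams, one for each of the classes into which its labels are divided by a given finite family of spheres and hyperplanes in $\R^{d-1}$.

{\rm(b)} Given disjoint pairs of the resulting beams, the two beams of a pair having the same labels, send each ray of the first backward along the ray of the second with the same label.
\end{lem}

\begin{proof}
We build a \emph{skeleton}: a finite union of segments, independent of $t$, that will serve as axes. Mirrors are placed within $O(t)$ of its vertices. We make sure that no vertex lies on a segment of which it is not an endpoint; segments may cross. Then for small $t$ each beam meets only the mirrors intended for it.

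(a) Put an oblique flat mirror across the beam, with a hole that lets through exactly the labels in a given ball or half-space. The skeleton branches in two. Repeat on both branches for the next sphere or hyperplane, using short segments.

(b) Join the ends of the two axes by a polygonal line in $U$ with generic vertices, and put at each vertex the mirror that turns one side into the next. The first beam now runs backward along the axis of the second, and their maps $J$ differ by an isometry of the cross-section. This isometry is a product of affine reflections. It is therefore enough to realize, on a short free piece of an axis with direction $w$, any affine reflection of $w^\perp$.

Let $e$ be the unit normal of its fixed hyperplane. In the plane spanned by $w$ and $e$, make the detour $(-\ve,0)\to(0,\ve)\to(\ve,0)$ with three mirrors. The product of the three reflections preserves the oriented axis, reverses $e$, and fixes the vectors orthogonal to $w$ and $e$. Shifting the middle mirror by $\lambda te$ adds a translation of the cross-section by $-\sqrt2\lambda te$. A suitable $\lambda$ gives the required reflection.
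\end{proof}

\subsection{The outer polytope}

Let $\AAA,K,V$ be as in Theorem \ref{t1}. Shrinking $V$, we assume that it contains no observer and meets no line through two observers. Choose a convex body $\Omega\subset V$ containing $K$ in its interior, with smooth boundary of positive curvature. Passing to a nearby parallel body, we may assume that $\pl\Omega$ is not tangent to any affine subspace spanned by observers.

Let $N\subset\Omega$ be a thin collar of $\pl\Omega$, foliated by normal segments, with closure disjoint from $K$. Let $\nu(x)$ be the outward unit vector of the segment through $x\in N$.

Rays that graze a surface are hard to capture. The next lemma removes them: at each facet the rays of an observer are either exactly tangent, or steep compared with the tilt of the facet.

\begin{lem}\label{l:poly}
There is a convex polytope $P\subset\Omega$, containing $\Omega\setminus N$ in its interior, with the following property. For each facet $F$ with outer unit normal $n$ there is $r\in(0,1/10]$ such that $|\nu-n|\le r$ on $F$, and each observer $A$ either lies in the hyperplane of $F$ or satisfies $|\ip{\omega_A}n|\ge10r$ on $F$.
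\end{lem}

\begin{proof}
Let $y\in\pl\Omega$, and let $\Lambda$ be the projective span of the observers lying in the tangent hyperplane at $y$. By the choice of $\Omega$, we have $y\notin\Lambda$. So there is an affine function $\varphi$ with $\varphi(y)=1$ that vanishes on $\Lambda$; at points at infinity this refers to its linear part. Consider the half-space
\[
\ip{x-y}{\nu(y)}+\ve\varphi(x)>0.
\]
It contains $y$, and its boundary contains $\Lambda$. As $\ve\to+0$, the cap that it cuts from $\Omega$ shrinks to $y$, and its normal $n$ tends to $\nu(y)$. Thus $|\nu-n|\to0$ uniformly on the cap, while $|\ip{\omega_A}n|$ stays bounded away from zero for the observers outside $\Lambda$. Fix $\ve$ so small that the closed cap lies in $N$ and the required inequalities hold on it for some $r$.

Finitely many of these half-spaces cover $\pl\Omega$. Let $P$ be the complement of their union. It is convex, contains $\Omega\setminus N$ in its interior and misses $\pl\Omega$, so it lies in $\Omega$. Each of its facets is contained in the base of one of the caps.
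\end{proof}

\subsection{Absorbers}

We now design a cavity that takes in all the light falling on a simplex and sorts it into beams. Some parts of its walls are declared to be \emph{windows}. A particle that hits a window passes into the solid and keeps moving; the channels it needs will be cut at the very end.

\begin{lem}\label{l:abs}
Let $n,\nu$ be unit vectors with $|\nu-n|\le r\le1/10$. Let $\Delta\subset n^\perp$ be a $(d-1)$-simplex, $W$ a finite set of unit vectors with $\ip wn\le-10r$, and $\delta>0$. Then there exist $\eta>0$ and, in the solid half-space $\ip xn<0$, a polyhedral cavity opening on $\Delta$, finitely many windows, and finitely many disjoint balls (\emph{stations}), each joined to a window by a thin straight corridor, with the following properties.

{\rm(i)} A particle that enters through $\Delta$ with velocity within $\eta$ of $W$ and hits no edge passes through a window after a bounded number of reflections. It then follows a corridor, which meets no other station, and comes within $\delta\rho$ of the centre of its station, where $\rho$ is the radius of the station.

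{\rm(ii)} All particles arriving at one station started with velocities close to the same $w\in W$ and made the same sequence of reflections.

{\rm(iii)} The whole construction, called an \emph{absorber}, does not separate the half-space. It lies in the union of a compact subset of the open prism
\[
\Pi=\{x-\lambda\nu:\ x\in\operatorname{relint}\Delta,\ \lambda>0\}
\]
and a pyramid with base $\Delta$ and apex in $\Pi$.
\end{lem}

\begin{proof}
\emph{The funnel.} Take a pyramid with base $\Delta$ and apex $Y\in\Pi$ within distance $1$ of $\Delta-L\nu$. Choose $L\ge r^{-2}$ so large that $|(x-Y)/L-n|\le2r$ at all points $x$ of the pyramid of depth $-\ip xn\le1$. For a particle at $x$ with velocity $v$, put
\[
I=\ip v{Y-x}/L,\qquad\text{so that}\qquad|I+\ip vn|\le2r.
\]
The walls contain $Y$, so reflections preserve $I$. Between reflections $I$ decreases at rate $1/L$. If $\eta<r$, then $I\ge7r$ initially. Hence up to time $1/r$, and as long as the depth is at most $1$, we have $I\ge6r$ and $-\ip vn\ge4r$. So the particle descends steadily and reaches depth $1$.

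By Sinai's theorem \cite{S}, the number of reflections of a billiard trajectory in a convex polyhedral angle is bounded by a constant depending only on the angle. We also need the following fact, proved in the Appendix. A word in the linear reflections $R_1,\dots,R_d$ in the walls is \emph{reduced} if neighbouring letters are different.

\begin{lem}\label{l:words}
For almost every $Y$, the vectors $gw$, where $w\in W$ and $g$ is a reduced word, possibly empty, are pairwise distinct.
\end{lem}

Fix such a $Y$. The velocity of a particle in the funnel is then within $\eta$ of an element of a finite set $W'$ of vectors $gw$ with $\ip{gw}n\le-3r$. For small $\eta$ this element determines $w$ and the sequence of reflections.

\emph{The slots.} Choose an orthonormal basis with $e_d$ very close to $n$ and with $e_1$ neither orthogonal to an element of $W'$ nor parallel to the difference of two distinct elements. End the funnel at depth about $1/2$ by a hyperplane orthogonal to $e_d$. Take it as $\{x_d=0\}$, and from now on measure depth by $-x_d$. The exit $\Delta'$ of the funnel is a compact subset of $\Pi$.

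Under this hyperplane consider the slots
\[
x_d<0,\qquad j<x_1<j+1-a\min(-x_d,a),\qquad j\in\mathbb Z,
\]
where $a>0$ is small. They will be scaled down and truncated later. They are separated by plates of thickness $a^2$, each sharpened at the top by a bevel. Let $R_0$ be the reflection $x_1\mapsto-x_1$, and $R$ the linear reflection in a bevel. Then $R\to R_0$ as $a\to0$.

Let a particle enter a slot with velocity close to $w\in W'$. For small $a$ it can meet the bevel only at its first reflection, and only if $w_1>0$. If it does, it arrives at the left wall $x_1=j$ every time with velocity close to $Rw$. Otherwise it arrives with velocity close to $\bar w$, the one of $w,R_0w$ whose first coordinate is negative.

The vectors $\bar w$ are distinct by the choice of $e_1$. For $w_1>0$ the vector $Rw$ is close to $\bar w$ but different from it, since $R_0R$ is a nontrivial rotation of the $(x_1,x_d)$-plane. So all these arrival velocities are distinct. We call them \emph{types}. The type determines $w$ and whether the bevel was hit.

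Consider a type $u$, put $\kappa=|u_d/u_1|$, and suppose first that $\eta=0$. In the coordinates $x_2,\dots,x_d$, successive hits on the left wall differ by
\[
\tau(u)=2(1-a^2)(u_2,\dots,u_d)/|u_1|\ne0.
\]
So each hit is deeper than the previous one by at least $3\kappa/2$. The depths of the first hits lie in an interval of length $\kappa$. Indeed, without the bevel this depth is an affine function, of slope $\pm\kappa$, of the coordinate $x_1$ at entry; with the bevel it varies by at most $a$. Thus
\begin{equation}\label{gap}
\text{the depth ranges of the $k$th and $(k+1)$st hits are at least $\kappa/2$ apart.}
\end{equation}

\emph{Windows and stations.} Choose a lattice $\Gamma\subset\R^{d-1}$ such that each $\tau(u)$ generates a dense subgroup of $\R^{d-1}/\Gamma$. By Kronecker's theorem almost every lattice will do. On each left wall mark the points $y\in\Gamma$ of depth at least $1$.

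For each $y$ and each type $u$, take as a station the ball of radius $\rho$ centred at $y+\ell u$. Here $\ell$ is small compared with $a^2$ and with the spacing of $\Gamma$, and $\rho$ is much smaller still. The stations then lie inside the plates, are disjoint, and each stays away from the segments joining $y$ to the other centres. The window at $y$ is a $(d-1)$-cube centred at $y$. Its side $s$ is much smaller than $\delta\rho$ and less than $\kappa/4$ for every type. A corridor is the convex hull of a window and the ball of radius $\delta\rho$ about the centre of one of its stations.

By density and compactness there is $k_0$ such that any $k_0$ consecutive terms of any progression with step $\tau(u)$ include a point in a cube of side $s/2$ centred on $\Gamma$. For small $\eta$, the first several hits of a particle, any fixed number of them, differ arbitrarily little from such a progression. So the particle falls into a window after a bounded number of reflections. If its type is $u$, it proceeds to the station at $y+\ell u$. This proves (i).

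By \eqref{gap}, for small $\eta$ a window receives particles of a given type only after one particular number of reflections. Together with what the type determines, this proves (ii).

Finally, each particle travels a bounded distance in the slots. Scale the slots, windows and stations down until all paths from $\Delta'$ stay in a thin polyhedral slab in $\Pi$ under a neighbourhood of $\Delta'$. Keep only the parts of the slots in this slab, and only the windows that can be reached. The plates remain attached to the solid at the bottom, and the corridors and stations at each window form a thickened star inside a plate. This gives (iii).
\end{proof}

\subsection{Construction of the invisible body}

Choose the poles so that $|\ip{\omega_A}p|\le\beta<1$ on $\Omega$. For a point $A$, take $p$ parallel to a hyperplane separating $A$ from $\Omega$. Let $\delta$ be given by Lemma \ref{l:tel}.

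\emph{Covering $\pl P$ with absorbers.} Triangulate each facet $F$ of $P$. The simplex $0\le y_1\le\dots\le y_{d-1}\le1$ is tiled by translates of its images under permutations of coordinates, scaled by $1/m$. Hence, for every $m$, the facet is tiled by \emph{cells} $y+\Delta/m$, where $y\in F$ and $\Delta$ belongs to a finite list independent of $m$.

For $x_0\in F$ and $\Delta$ in the list, apply Lemma \ref{l:abs} with $\nu=\nu(x_0)$ and with $W$ the set of those vectors $\pm\omega_A(x_0)$ for which $\ip{\pm\omega_A(x_0)}n<0$. Lemma \ref{l:poly} gives the hypotheses. Each element of $W$ comes from only one observer, because $x_0$ is on no line through two observers. Suppose that $y$ is close to $x_0$ and $m$ is large, and put this absorber, scaled by $1/m$, under the cell $y+\Delta/m$. Then:
\begin{itemize}
\item The forward and backward particles entering the cell have velocities within $\eta$ of $W$.
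\item By (ii), the light at each station is a single beam. It satisfies the hypotheses of Lemma \ref{l:tel}, since the absorber has size $O(1/m)$ and the observers are at a positive distance from $P$.
\item The absorber lies in the open tube formed by the normal segments of $N$ through the interior of its cell. Indeed, by (iii), a point at depth $\lambda$ projects along $\nu(x_0)$ to a point of the cell at distance at least $\mathrm{const}\cdot\lambda$ from its boundary. Replacing $\nu(x_0)$ by the nearby true normal moves the projection by $o(\lambda)$.
\end{itemize}
By compactness of $F$, for large $m$ every cell receives such an absorber. Each normal segment meets $\pl P$ once, so the tubes are disjoint. The absorbers therefore lie in $P\setminus K$ and do not overlap.

Almost every ray of $A$ that meets $P$ enters and leaves it through interiors of cells, in facets whose hyperplanes do not contain $A$. So its forward particle and its backward particle each arrive at a station.

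\emph{Joining the paths.} Put a telescope in each station that receives light. Let $U$ be the interior of $P$ with $K$ and the closed cavities, corridors and stations removed. This set is connected. Indeed, by (iii) every point of $U$ in a tube can be joined within $U$ to the boundary of the tube, and the boundaries of the tubes lead down to the connected layer around $K$. The thin beams leave the stations and enter $U$.

The station reached by a particle can change only when its trajectory crosses an edge of a cell, a wall or a window. These are all flat, and the number of reflections is bounded. Unfolding the reflections, we find that the exceptional rays of $A$ lie in finitely many hyperplanes through $A$. These hyperplanes divide the rays meeting $P$ into finitely many classes. Each class goes to exactly one station forward and exactly one station backward.

In terms of labels, the hyperplanes become spheres or hyperplanes. Using Lemma \ref{l:route}(a), split the thin beams into classes. Using Lemma \ref{l:route}(b), join the forward beam of each class to its backward beam. A forward particle now ends by retracing the path of the backward particle of the same ray. It leaves $P$ along that ray, in the original direction, and never returns, since $P$ is convex. Thus our system of mirrors restores almost every ray of every observer.

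\emph{Filling the dark region.} Let $D$ be the interior of $P$ with the closed cavities and the closure of the union of all these trajectories removed. It is an open semialgebraic set, by the Tarski--Seidenberg theorem, and it contains $K$.

The set $D$ lies directly behind every mirror. For the walls of the cavities this is because light enters the solid only through the windows, and does so transversally. Near any other mirror, all the light is on one side of the surface carrying it. The only exception is the flow through the hole of a mirror from Lemma \ref{l:route}(a), which stays in the cylinder over the hole.

Let $d\ge3$ and let $t$ be small. The light in $U$ lies in a thin neighbourhood of the skeleton, and removing this neighbourhood leaves a connected subset $U'$ of $D$. The light in a station lies near a simple polygonal line, so it does not separate the station. From the back of any mirror one can therefore move away from the light, passing around the cylinder if there is one, and reach $U'$ within $D$. So the component $D_0$ of $D$ containing $K$ lies behind all the mirrors. For $d=2$ put $D_0=D$.

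Let $B$ be the closure of $D_0$. Then $K\subset B\subset V$, the trajectories above do not enter $D_0$, and their reflection points lie on $\pl B$. Outside a semialgebraic set of dimension at most $d-2$, the boundary $\pl B$ is a smooth hypersurface with $D_0$ on one side. The straight segments of our trajectories form finitely many families of concurrent or parallel lines. By Sard's theorem, almost every line of each family avoids the exceptional set and is transversal to the hypersurface. Hence almost no trajectory touches $\pl B$ between its reflections, since it would then enter $D_0$.

So the billiard outside $B$ has exactly the trajectories we constructed, up to a null set. Theorem \ref{t1} is proved.

\begin{zam}
In the plane, Theorem \ref{t1} cannot be improved in two respects. First, by \cite{PRimp}, a piecewise smooth body is invisible in only finitely many directions. Second, a connected body cannot be invisible from an observer outside its convex hull. A particle either bounces off the boundary of the hull, or enters a pocket through a segment of that boundary. By connectedness it can leave the pocket only through the same segment. In both cases its velocity changes.
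\end{zam}

\begin{zam}
The condition on lines ensures that different observers send different directions into each absorber. We do not know whether finitely many mirrors can always hide a prescribed convex body that meets a line through two observers. Theorem \ref{t2} does this with countably many.
\end{zam}

\section{Invisibility from countably many points}\label{s:countable}

Here we correct one observer at a time, using mirrors that the others hardly notice. We measure rays of a point by spherical measure, and rays of a direction by Lebesgue measure on the cross-section. The \emph{shadow} of a set from $A$ is the set of rays of $A$ that meet it. The next lemma is an elementary relative of Falconer's theorem on prescribed projections \cite{F}, whose method was applied to mirrors in \cite{BK}.

\begin{lem}\label{l:sieve}
Let $A,A_1,\dots,A_n$ be distinct observers outside $V$. Let $G\subset V$ be open, and let $E$ be a measurable subset of its shadow from $A$. For every $\ve>0$ there is an open set $G'\subset G$ whose shadow from $A$ covers $E$ up to measure $\ve$, and whose shadow from each $A_i$ has measure at most $\ve$.
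\end{lem}

\begin{proof}
Discard the rays lying on the lines $AA_i$. Take a ray in $E$ and a point $z\in G$ on it. None of the vectors $v_i=\omega_{A_i}(z)$ is parallel to $v=\omega_A(z)$. So, given $m$, for generic numbers $\lambda_i$ the $m^n$ points
\[
\sum_i k_i\lambda_iv_i,\qquad k_i\in\{0,\dots,m-1\},
\]
have distinct projections along $v$. They have at most $m^{n-1}$ projections along each $v_i$. Let $X$ be the union of equal closed balls about these points, so small that their projections along $v$ are disjoint.

For small $h$, the shadow of $z+hX$ from $A_i$ has at most $C(z)/m$ times the measure of its shadow from $A$, where $C(z)$ does not depend on $m$. Choose $m$ so that this ratio is at most $\ve/M$, where $M$ is the measure of the shadow of $V$ from $A$.

The shadows of $z+hX$ from $A$ are closed and contain our ray. They have diameter $O(h)$ and measure at least $\mathrm{const}\cdot h^{d-1}$. Vitali's covering theorem applies to such families, even though the constants depend on the ray \cite[Ch.~IV, \S3]{Saks}. It gives finitely many disjoint shadows that cover $E$ up to measure $\ve$. Let $G'$ be the union of the interiors of the corresponding sets $z+hX\subset G$.
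\end{proof}

We now prove Theorem \ref{t2}. Exhaust $V$ by open convex sets $V_k$ with $K\subset V_0$ and $\overline V_{k-1}\subset V_k$. Enumerate the observers. At step $k$ we treat one of the first $k$ of them, in such a way that each is treated infinitely often. At this step we add finitely many mirrors in the connected shell $V_k\setminus\overline V_{k-1}$.

Call a ray \emph{good} if the mirrors present restore it and its trajectory does not touch $K$. Before step $k$ all reflections occur in the convex set $V_{k-1}$. So in the shell a good trajectory follows its own straight ray, and it is unchanged if that ray misses the new mirrors.

Let $A$ be the observer treated at step $k$, and put $\ve=2^{-k}$. Let $E$ be the set of its rays that are not good, and $\mu$ the measure of $E$. Choose an open set of rays $E^+\supset E$ of measure at most $\mu+\ve$.

Every ray of $E$ meets $V_{k-1}$. Apply Lemma \ref{l:sieve}, with the rest of the first $k$ observers as the $A_i$, to two open subsets of the shell. The first consists of the points $x$ such that the ray through $x$ misses $\overline V_{k-1}$ before $x$; the second is defined likewise with ``after $x$''. We obtain open sets $G'$ and $G''$, both met by all rays of $E$ outside a set of measure $2\ve$.

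By Vitali's theorem, choose finitely many small disjoint closed balls of rays $E_j\subset E^+$, centred at rays of $E$ that meet $G'$ and $G''$, with total measure at least $\mu-3\ve$. We take them so small that the union of the rays of $E_j$ contains disjoint closed balls $Z_j'\subset G'$ and $Z_j''\subset G''$. These are centred on the central ray, and their radii are half the radius of the cross-section of $E_j$ there.

Let $\delta$ correspond to $\beta=1/2$ in Lemma \ref{l:tel}. Let $\widehat E_j$ be the ball concentric with $E_j$ whose radius is $\delta/2$ times that of $E_j$. Its measure is at least $c=(\delta/2)^{d-1}$ times the measure of $E_j$. Label its rays using a pole orthogonal to the central ray. If $E_j$ is small enough, Lemma \ref{l:tel} gives a telescope in $Z_j'$ for the forward rays of $\widehat E_j$, and one in $Z_j''$ for the backward rays.

Join each pair of thin beams by Lemma \ref{l:route}(b), taking for $U$ the shell without all the balls $Z_j',Z_j''$. Choose $t$ so small that the flat mirrors have a shadow of measure at most $\ve$ from each of the first $k$ observers. The rays of the sets $\widehat E_j$ outside this shadow are now good.

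The telescopes lie in $G'\cup G''$, and their shadow from $A$ lies in $E^+$. Hence:
\begin{itemize}
\item for each of the first $k$ observers, the good rays disturbed at step $k$ have measure at most $3\cdot2^{-k}$;
\item the rays of $A$ that are not good now have measure at most $(1-c)\mu+6\cdot2^{-k}$.
\end{itemize}

Fix an observer, and let $\mu_k$ be the measure of its rays that are not good after step $k$. By the first property, $\mu_k$ converges. By the second, which applies infinitely often, the limit is zero. For large $k$, all rays outside a set of measure $\mu_k+3\cdot2^{-k}$ are good after step $k$ and are never disturbed again. So the union $B$ of $K$ and all the mirrors restores almost every ray. Theorem \ref{t2} is proved.

\begin{zam}
Each compact subset of $V$ meets only finitely many of these mirrors. They may accumulate on $\pl V$, which is not part of $B$ and does not reflect light.
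\end{zam}

\section*{Appendix}

We prove Lemma \ref{l:words}. Let $a_1,\dots,a_d\in n^\perp$ be the outer unit normals of the facets of $\Delta$. The $k$th wall of the pyramid has unit normal $m_k=a_k\cos\phi_k+n\sin\phi_k$, and the angles $\phi_1,\dots,\phi_d$ are smooth local coordinates for the apex $Y$.

An equality $gw=g'w'$ with $(g,w)\ne(g',w')$ reduces, after cancellation, to
\[
R_{k_1}\cdots R_{k_l}w=w',\qquad l\ge1,\quad k_j\ne k_{j+1}.
\]
There are countably many such equations, and each is analytic in the angles. So it suffices to show that none holds identically.

Put all $\phi_k=\phi$ and $\zeta_k=a_k-in$. Then $m_k=(e^{i\phi}\zeta_k+e^{-i\phi}\bar\zeta_k)/2$ and $R_k=\mathrm{Id}-2m_km_k^{T}$. The left-hand side is a trigonometric polynomial in $\phi$, in which the coefficient of $e^{2il\phi}$ is
\[
\Bigl(-\frac12\Bigr)^l(\zeta_{k_1}^T\zeta_{k_2})\cdots(\zeta_{k_{l-1}}^T\zeta_{k_l})\,(\zeta_{k_l}^Tw)\,\zeta_{k_1}.
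\]
For $j\ne k$ we have $\zeta_j^T\zeta_k=\ip{a_j}{a_k}-1\ne0$. The imaginary part of $\zeta_k^Tw$ is $-\ip nw\ne0$. So the coefficient is nonzero and the left-hand side is not constant, which proves the lemma.

\begin{thebibliography}{99}

\bibitem{AP} A. Aleksenko and A. Plakhov, Bodies of zero resistance and bodies invisible in one direction, \emph{Nonlinearity} {\bf22} (2009), 1247--1258.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998, Chapter 2.

\bibitem{BK} K. Burdzy and T. Kulczycki, Invisibility via reflecting coating, arXiv:1205.3735.

\bibitem{F} K. J. Falconer, Sets with prescribed projections and Nikodym sets, \emph{Proc. London Math. Soc.} {\bf53} (1986), 48--64.

\bibitem{P} A. Plakhov, Plane sets invisible in finitely many directions, arXiv:1510.06079.

\bibitem{PRinv} A. Plakhov and V. Roshchina, Invisibility in billiards, arXiv:1009.1104.

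\bibitem{PRfractal} A. Plakhov and V. Roshchina, Fractal bodies invisible in 2 and 3 directions, arXiv:1107.5667.

\bibitem{PRone} A. Plakhov and V. Roshchina, Bodies invisible from one point, arXiv:1112.6167.

\bibitem{PRimp} A. Plakhov and V. Roshchina, Invisibility in billiards is impossible in an infinite number of directions, arXiv:1206.6965.

\bibitem{PRtwo} A. Plakhov and V. Roshchina, Bodies with mirror surface invisible from two points, arXiv:1304.4005.

\bibitem{Saks} S. Saks, \emph{Theory of the Integral}, 2nd ed., Warsaw, 1937.

\bibitem{S} Ya. G. Sinai, Billiard trajectories in a polyhedral angle, \emph{Russian Math. Surveys} {\bf33}:1 (1978), 219--220.

\end{thebibliography}

\end{document}
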